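\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newcommand{\Ket}[1]{\vert #1\rangle}
\newcommand{\Bra}[1]{\langle #1\vert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\diss}{{\cal D}}

\title{Synchronizing many detuned qubits with optimal amplitude through one dissipating resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A register of $N$ qubits with different natural frequencies, coupled to a single dissipating resonator, is studied for arbitrary $N$. Exchange couplings alone are shown to lock all the qubits to one frequency, whatever the number of excitations. With longitudinal couplings and two auxiliary qubits (three for odd $N$), the protected subspace becomes one equally spaced ladder, and from any initial condition the qubits converge to identical reduced states precessing at a common frequency. The amplitude can reach $1-3\cdot2^{-5/3}N^{-2/3}+O(1/N)$, against the limit $N^{-1/2}$ of schemes based on one dark mode, and this value is proved to be optimal. For large $N$, a product state suffices to obtain an amplitude above $3/4$. The effect of local noise is also examined.
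\end{abstract}

\section{Introduction}

Coupled systems with different natural frequencies often settle into a common rhythm. This is familiar in mechanics and biology~\cite{Acebron}, and it has many quantum counterparts~\cite{Review}. In an undriven quantum system the rhythm is usually selected by dissipation, which removes all motions but one. Examples include oscillator networks~\cite{Manzano}, two oscillators sharing a damped two-level system~\cite{MNN}, and pairs of qubits in a common bath~\cite{Bellomo,Cattaneo}. The synchronization lasts indefinitely when the surviving motion takes place in a decoherence-free subspace~\cite{Zanardi}, and general algebraic conditions for persistent oscillations are given in Ref.~\cite{Buca}.

Militello and Napoli~\cite{MN} showed that two detuned superconducting qubits synchronize through a dissipating resonator when their exchange coupling has a specific value. The ground state and one singly excited state are then protected, and the coherence between them sets the common frequency. For many qubits, noise-induced synchronization of the ends of a chain has been predicted~\cite{Schmolke} and observed~\cite{Tao}. More recently, \c{C}akmak \emph{et al.}~\cite{Cakmak} and S\"umer \emph{et al.}~\cite{Sumer} characterized locally damped XX chains, the latter with arbitrary frequencies and couplings. They found that the end qubits synchronize independently of the preparation only if there is exactly one dark mode. In that case all the qubits on the support of the mode synchronize.

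The schemes of Refs.~\cite{MN,Cakmak,Sumer} thus keep at most one excitation, and this limits the signal. If the normalized dark mode has components $u_j$, the amplitude of $\av{\sigma_x^j}$ is at most $|u_j|$. Among $N$ synchronized qubits, some amplitude is therefore at most $N^{-1/2}$. Ladders of protected states with many excitations are known in other settings. They synchronize sites with a common natural frequency, the effect becoming transient under detuning~\cite{Tindall}, and they can be stabilized by a number of engineered jump operators which grows with the system~\cite{Wang}.

Here we show that one resonator with ordinary photon loss synchronizes any number of detuned qubits, with an amplitude that tends to one. We first extend the condition of Ref.~\cite{MN} to all $N$ and all excitation numbers, using exchange couplings only, and obtain exact frequency locking. Our main result is a second scheme, with explicit static two-body couplings of the order of the detunings, which also locks phases and amplitudes. It works for every set of distinct frequencies and every initial state. We then find the largest amplitude compatible with a dissipating resonator, $1-3\cdot2^{-5/3}N^{-2/3}+O(1/N)$, and show that this scheme attains it.

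Several ingredients are borrowed. The two-qubit interaction is the XXZ bond with opposite fields whose ground states are weighted Dicke states~\cite{Alcaraz}, and it is used in the spirit of the projector embedding of Refs.~\cite{Shiraishi,Wang}. The protected states are deformations of the subradiant states of two large spins~\cite{Dicke,LiebMattis}, which have been proposed for sensing with resonant ensembles~\cite{Kaubruegger}. The amplitude bound is an uncertainty argument of the kind used for spin squeezing~\cite{Sorensen}, and an exponent $2/3$ also occurs in planar squeezing~\cite{He}.

Section 2 introduces the model and identifies its long-time states. The two schemes are constructed in section 3, and the amplitude is studied in section 4. Section 5 deals with local noise, and section 6 discusses the results and their limits.

\section{The Model}

\subsection{Hamiltonian and dissipators}

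We consider $M$ qubits, including any auxiliary ones, coupled to a resonator in the rotating wave approximation:
\begin{equation}\label{eq:H}
H=H_q+\Omega_r a^\dag a+aL^\dag+a^\dag L\,,\qquad L=\sum_j\kappa_j\sigma_-^j\,,
\end{equation}
\begin{equation}\label{eq:Hq}
H_q=\sum_j\frac{\Omega_j}{2}\sigma_z^j+\sum_{i<j}\left[\kappa_{ij}\left(\sigma_+^i\sigma_-^j+\sigma_-^i\sigma_+^j\right)+\chi_{ij}\sigma_z^i\sigma_z^j\right]+\mathrm{const}\,.
\end{equation}
All parameters are real. The qubit states are $\Ket{\pm}$, and the constant is chosen so that $\Ket{G}=\Ket{-\cdots-}$ has zero energy. The model of Ref.~\cite{MN} is the case $M=2$, $\chi_{12}=0$. As in that work, the master equation is
\begin{equation}\label{eq:ME}
\dot\rho=-\ii[H,\rho]+\gamma_r\diss[a]\rho+\sum_j\gamma_j\diss[\sigma_-^j]\rho+\sum_j\tilde\gamma_j\diss[\sigma_z^j]\rho\,,
\end{equation}
with $\diss[X]\rho=X\rho X^\dag-\frac12\{X^\dag X,\rho\}$. We assume $\gamma_r>0$ throughout, and $\gamma_j=\tilde\gamma_j=0$ until section 5.

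A set of qubits is \emph{frequency locked} if there is $\omega\neq0$ such that $\ee^{\ii\omega t}\av{\sigma_-^j(t)}$ converges for each of them and for every initial state. It is \emph{completely synchronized} if, in addition, the differences between the single-qubit reduced states tend to zero (compare Ref.~\cite{Buca}). In both cases the limits must be nonzero for some initial state. The amplitude of qubit $j$ is $R_j=2|\av{\sigma_-^j}|\le1$.

\subsection{Excitation number and long-time states}

Let $n_j=\sigma_+^j\sigma_-^j$, $\hat N_q=\sum_jn_j$ and $\hat N=\hat N_q+a^\dag a$. In this subsection we only use $[H_q,\hat N_q]=0$. The \emph{protected subspace} ${\cal P}$ is the span of the eigenvectors of $H_q$ annihilated by $L$. It is invariant under $\hat N_q$. We denote by $\Pi$ the projector onto $\Ket{0}\otimes{\cal P}$, where $\Ket0$ is the resonator vacuum.

\emph{For every initial state there is a density operator $\rho_\infty=\Pi\rho_\infty\Pi$ such that}
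\begin{equation}\label{eq:relax}
\left\|\rho(t)-\ee^{-\ii Ht}\rho_\infty\ee^{\ii Ht}\right\|_1\to0\,,\qquad \rho_\infty\ge\Pi\rho(0)\Pi\,.
\end{equation}
\emph{The convergence is exponential if the initial number of excitations is bounded.}

This is a version of a standard attractivity criterion~\cite{Kraus,Ticozzi}, and the proof is short. Put $H_{\rm eff}=H-\ii\gamma_ra^\dag a/2$. An eigenvector of $H_{\rm eff}$ with real eigenvalue has $\av{a^\dag a}=0$, so it has the form $\Ket0\Ket\phi$. Since $H\Ket0\Ket\phi=\Ket0H_q\Ket\phi+\Ket1L\Ket\phi$, we get $\Ket\phi\in{\cal P}$. The projector $Q=1-\Pi$ commutes with $H$, $a^\dag a$ and $\hat N$. Hence, in each of the finite-dimensional sectors of $\hat N$, all eigenvalues of $H_{\rm eff}$ on the range of $Q$ have negative imaginary part.

Because $a\Pi=0$, the block $\rho_Q=Q\rho Q$ obeys the closed equation
\begin{equation}
\dot\rho_Q=-\ii\left(H_{\rm eff}\rho_Q-\rho_QH_{\rm eff}^\dag\right)+\gamma_r\,Qa\rho_Qa^\dag Q\,.
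\end{equation}
The last term lowers $\hat N$. For bounded excitation number the generator is thus a finite block-triangular matrix whose eigenvalues have negative real part. Therefore $\rho_Q$ decays exponentially, and so does $\Pi\rho Q$ by positivity of $\rho$. The derivative of $\ee^{\ii Ht}\Pi\rho\Pi\ee^{-\ii Ht}$ is unitarily equivalent to $\gamma_r\Pi a\rho_Qa^\dag\Pi$, which is positive and exponentially small. This gives \eqref{eq:relax}. Arbitrary initial states follow by truncation, since the evolution is a contraction in trace norm.

\section{Protected states and synchronization of many qubits}

\subsection{Frequency locking with exchange couplings}\label{sec:exchange}

Take $M=N$ and $\chi_{ij}=0$. By \eqref{eq:relax}, the qubits are frequency locked if $H_q$ acts as $\omega\hat N_q$ on the whole kernel of $L$. \emph{The operator $H_q$ has this property if and only if, for some real $\lambda$,}
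\begin{equation}\label{eq:rankone}
\Omega_j=\omega+\lambda\kappa_j^2\,,\qquad \kappa_{ij}=\lambda\kappa_i\kappa_j\,.
\end{equation}
Indeed, \eqref{eq:rankone} is equivalent to $H_q=\omega\hat N_q+\lambda L^\dag L$, which proves sufficiency. Conversely, the one-excitation block of $H_q-\omega\hat N_q$ is a Hermitian matrix which must vanish on all vectors orthogonal to $(\kappa_1,\dots,\kappa_N)$. It is then a multiple of the matrix with entries $\kappa_i\kappa_j$.

For any positive frequencies, \eqref{eq:rankone} is solved by choosing $0<\omega<\min_j\Omega_j$, $\lambda>0$ and $\kappa_j=[(\Omega_j-\omega)/\lambda]^{1/2}$. For $N=2$, eliminating $\lambda$ gives $\kappa_{12}=(\Omega_1-\Omega_2)\kappa_1\kappa_2/(\kappa_1^2-\kappa_2^2)$, which is the condition of Ref.~\cite{MN}. For larger $N$ the protected subspace contains many excitations. For example, one may split the qubits into pairs and prepare each pair in $\Ket{--}+\Ket{P_{ij}}$, where $\Ket{P_{ij}}$ is the unit vector along $\kappa_j\Ket{+-}-\kappa_i\Ket{-+}$. Then $R_i=\kappa_j/(\kappa_i^2+\kappa_j^2)^{1/2}$ at all times.

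The duration of the transient can be bounded without knowing the spectrum. Let the resonator start in its vacuum, and set $m_j=\ee^{\ii\omega t}\av{\sigma_-^j}$, $\Delta=\Omega_r-\omega$, $\Lambda=\sum_j\kappa_j^2$ and $K=\sum_j\kappa_j^2\sigma_z^j$. The master equation gives $\frac{d}{dt}\av{\hat N}=-\gamma_r\av{a^\dag a}$ and
\begin{align}
\dot m_j&=\ii\kappa_j\ee^{\ii\omega t}\av{\sigma_z^j(\lambda L+a)}\,,\label{eq:mdot}\\
\tfrac{d}{dt}\av{a^\dag L}&=(\ii\Delta-\gamma_r/2)\av{a^\dag L}+\ii\av{L^\dag L}+\ii\av{a^\dag K(\lambda L+a)}\,.\label{eq:aL}
\end{align}
Let $I_a$ and $I_L$ be the integrals of $\av{a^\dag a}$ and $\av{L^\dag L}$ over $t\ge0$. Both are finite by the exponential convergence, and $I_a\le N/\gamma_r$. The left side of \eqref{eq:aL} integrates to zero. The Cauchy--Schwarz inequality then gives $I_L\le\Gamma\sqrt{I_aI_L}+\Lambda I_a$, with $\Gamma=(\Delta^2+\gamma_r^2/4)^{1/2}+|\lambda|\Lambda$, whence $I_L\le(\Gamma^2+2\Lambda)I_a$. From \eqref{eq:mdot},
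\begin{equation}\label{eq:time}
\int_0^\infty|\dot m_j|^2\,dt\le\frac{N\kappa_j^2}{\gamma_r}\left(1+|\lambda|\sqrt{\Gamma^2+2\Lambda}\right)^2 .
\end{equation}
For bounded parameters and fixed $\gamma_r$, the mean square deviation from rotation at frequency $\omega$ over a time $T$ is thus $O(N^3/T)$, for every initial state of the qubits.

For $N\ge3$ this scheme has $N-1\ge2$ protected states with one excitation, so the relative phases depend on the preparation. We now remove this freedom.

\subsection{Complete synchronization}\label{sec:complete}

Let the register consist of $N=2n$ qubits with arbitrary positive, pairwise distinct frequencies. An odd register is first completed with a spare qubit at a new frequency. Choose $\omega$ strictly between the two middle frequencies, and call $A$ the $n$ qubits above $\omega$ and $B$ the $n$ qubits below it. We add two auxiliary qubits: $\alpha$ interacts with the qubits of $A$, and $\beta$ with those of $B$. There are no other qubit-qubit couplings.

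Fix any $0<r<1$ and $\kappa\neq0$, and let $\mu_j=2(\Omega_j-\omega)/(1-r^2)$. For $j\in A$ we choose
\begin{equation}\label{eq:design}
\begin{gathered}
\kappa_j=\kappa\,,\qquad \kappa_\alpha=r\kappa\,,\qquad \Omega_\alpha=\omega-\sum_{j\in A}(\Omega_j-\omega)\,,\\
\kappa_{\alpha j}=-r\mu_j\,,\qquad \chi_{\alpha j}=-\frac{1+r^2}{4}\,\mu_j\,.
\end{gathered}
\end{equation}
The same formulas are used for $B$ and $\beta$, with $\kappa$ replaced by $-\kappa$. The resonator frequency and decay rate are arbitrary.

To see the structure of this choice, define for $j\in A$
\begin{equation}
h_j=\Ket{s_j}\Bra{s_j}\,,\qquad \Ket{s_j}=r\Ket+_\alpha\Ket-_j-\Ket-_\alpha\Ket+_j\,,
\end{equation}
and likewise for $j\in B$ with $\beta$. In terms of Pauli operators,
\begin{equation}
h_j=\frac{1+r^2}{4}\left(1-\sigma_z^\alpha\sigma_z^j\right)+\frac{1-r^2}{4}\left(\sigma_z^j-\sigma_z^\alpha\right)-r\left(\sigma_+^\alpha\sigma_-^j+\sigma_-^\alpha\sigma_+^j\right).
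\end{equation}
Hence \eqref{eq:design} amounts to
\begin{equation}\label{eq:blocks}
\begin{gathered}
H_q=\omega\hat N_q+H_A+H_B\,,\qquad L=\kappa(L_A-L_B)\,,\\
H_A=\sum_{j\in A}\mu_jh_j\,,\qquad L_A=r\sigma_-^\alpha+\sum_{j\in A}\sigma_-^j\,,
\end{gathered}
\end{equation}
with analogous $H_B$ and $L_B$. By the choice of $\omega$, we have $H_A\ge0$ and $H_B\le0$.

Each block, $A\cup\{\alpha\}$ or $B\cup\{\beta\}$, has $\nu=n+1$ qubits. Let $\Ket{e_m}$ be the sum of all configurations of a block with $m$ excitations, where a configuration has coefficient $1/r$ if the auxiliary qubit is excited and $1$ otherwise. The condition $h_j\Ket\phi=0$ says that the coefficients of $\Ket\phi$, once this weight is removed, are symmetric under the exchange of $j$ and the auxiliary qubit. These exchanges generate all permutations of the block. Since the $\mu_j$ of a block have one sign, it follows that
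\begin{equation}\label{eq:kernel}
\ker H_A=\mathrm{span}\{\Ket{e_0},\dots,\Ket{e_\nu}\}\,,\qquad L_A\Ket{e_m}=(\nu-m+1)\Ket{e_{m-1}}\,,
\end{equation}
with $\Ket{e_{-1}}=0$, and the same holds for $B$. Now define
\begin{equation}\label{eq:tower}
\Ket{\psi_k}=\sum_{m+l=k}(\nu-m)!\,(\nu-l)!\;\Ket{e_m}\Ket{e_l}\,,\qquad k=0,\dots,\nu\,,
\end{equation}
and let $\Ket{P_k}$ be the normalized vectors. From \eqref{eq:kernel}, with $\Ket{\psi_{-1}}=0$,
\begin{equation}\label{eq:ladder}
H_q\Ket{\psi_k}=k\omega\Ket{\psi_k}\,,\qquad L_A\Ket{\psi_k}=L_B\Ket{\psi_k}=\Ket{\psi_{k-1}}\,.
\end{equation}
In particular $L\Ket{\psi_k}=0$, so these states are protected.

Our main result is the following. \emph{With the couplings \eqref{eq:design}, the protected subspace is exactly the span of $\Ket{P_0},\dots,\Ket{P_\nu}$, and the register is completely synchronized. For every initial state and every register qubit $j$,}
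\begin{equation}\label{eq:signal}
\lim_{t\to\infty}2\ee^{\ii\omega t}\av{\sigma_-^j(t)}=\sum_{k=1}^{\nu}w_k\Bra{P_k}\rho_\infty\Ket{P_{k-1}}\,,\qquad w_k=2\Bra{P_{k-1}}\sigma_-^j\Ket{P_k}\,,
\end{equation}
\emph{where the $w_k$ are positive and independent of $j$.} (Here and below the resonator vacuum is understood.)

The claim about ${\cal P}$ is proved in the next subsection, and the rest follows from it. Each $\Ket{\psi_k}$ is unchanged by permutations within $A$, by permutations within $B$, and by the exchange of the two blocks. These operations can take any register qubit to any other. Every state supported on the ladder therefore gives the same reduced state to all register qubits, although the Hamiltonian has none of these symmetries. Equation \eqref{eq:signal} follows from \eqref{eq:relax} and \eqref{eq:ladder}, and $w_k>0$ because all coefficients in \eqref{eq:tower} are positive. The limit \eqref{eq:signal} is a linear functional of $\rho(0)$ which does not vanish on $(\Ket{P_0}+\Ket{P_1})/\sqrt2$, so it is nonzero for generic initial states.

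\subsection{Absence of other protected states}

We start with one block and show that \emph{an eigenvector of $H_A$ annihilated by $L_A$ is a multiple of $\Ket{e_0}$}. The key is the identity
\begin{equation}\label{eq:intertwine}
\tilde L_AH_A=H_AL_A\,,\qquad \tilde L_A=r^{-1}\sigma_-^\alpha+\sum_{j\in A}\sigma_-^j\,.
\end{equation}
It holds for each $h_j$ separately. Indeed, $(r^{-1}\sigma_-^\alpha+\sigma_-^j)\Ket{s_j}=0$ and $\Bra{s_j}(r\sigma_-^\alpha+\sigma_-^j)=0$, while the remaining lowering operators commute with $h_j$.

Suppose that $H_A\Ket\phi=E\Ket\phi$ and $L_A\Ket\phi=0$. If $E=0$, the claim follows from \eqref{eq:kernel}. If $E\neq0$, then \eqref{eq:intertwine} gives $\tilde L_A\Ket\phi=0$. Subtracting $L_A\Ket\phi=0$ and using $r\neq1$, we find $\sigma_-^\alpha\Ket\phi=0$, that is, $\Ket\phi=\Ket-_\alpha\Ket\xi$. Introduce
\begin{equation}
V=\sum_{j\in A}\mu_jn_j\,,\qquad T_p=\sum_{j\in A}\mu_j^p\sigma_-^j\,,\qquad [T_p,V]=T_{p+1}\,.
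\end{equation}
The condition $L_A\Ket\phi=0$ becomes $T_0\Ket\xi=0$. Moreover $H_A\Ket\phi=\Ket-_\alpha V\Ket\xi-r\Ket+_\alpha T_1\Ket\xi$, so $V\Ket\xi=E\Ket\xi$. The commutation relation now gives $T_p\Ket\xi=0$ for all $p$, by induction. As the $\mu_j$ are distinct, the Vandermonde matrix $(\mu_j^p)_{0\le p<n}$ is invertible, and $\sigma_-^j\Ket\xi=0$ for every $j\in A$. Then $E\Ket\xi=V\Ket\xi=0$, and $\Ket\phi=0$. The same argument applies to block $B$.

We turn to the full system. The subspace ${\cal P}$ is spanned by nonzero vectors $\Ket\psi$ with a definite number $k$ of excitations and
\begin{equation}\label{eq:darkeq}
(H_A+H_B)\Ket\psi=E\Ket\psi\,,\qquad L_A\Ket\psi=L_B\Ket\psi\,.
\end{equation}
Write $\Ket\psi=\sum_m\Ket{\psi^{(m)}}$, where $m$ counts the excitations in the first block. Each component satisfies the eigenvalue equation, and $L_A\Ket{\psi^{(m)}}=L_B\Ket{\psi^{(m-1)}}$. The lowest nonzero component is therefore annihilated by $L_A$. Expand it as $\sum_i\Ket{\phi_i}\Ket{\eta_i}$, with $\Ket{\eta_i}$ an orthonormal eigenbasis of $H_B$. Each nonzero $\Ket{\phi_i}$ is an eigenvector of $H_A$ annihilated by $L_A$, hence a multiple of $\Ket{e_0}$. We conclude that every nonzero solution of \eqref{eq:darkeq} has
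\begin{equation}\label{eq:lowest}
\Ket{\psi^{(0)}}=\Ket{e_0}\Ket\eta\neq0\,,\qquad H_B\Ket\eta=E\Ket\eta\,.
\end{equation}
Since $H_B\le0$, this forces $E\le0$. Exchanging the roles of the blocks, $H_A\ge0$ forces $E\ge0$. Thus $E=0$, and by \eqref{eq:kernel} we have $k\le\nu$ and $\Ket\eta\propto\Ket{e_k}$. Subtracting a suitable multiple of $\Ket{\psi_k}$ from $\Ket\psi$ gives a solution of \eqref{eq:darkeq} with no $m=0$ component. By \eqref{eq:lowest} it vanishes. Hence $\Ket\psi\propto\Ket{\psi_k}$, which completes the proof.

The argument uses only that the $\mu_j$ are distinct, positive on $A$ and negative on $B$. Distinctness is necessary for this design: if $\mu_i=\mu_j$ within a block, the singlet of $i$ and $j$, with all other qubits unexcited, is protected and has energy $\omega+\mu_j$.

\section{Amplitude of the oscillations}

\subsection{A general upper bound}

Let $M$ qubits have nonzero coupling to the resonator, and define their mean amplitude by $\bar R=\Lambda^{-1}\sum_j\kappa_j^2R_j$, with $\Lambda=\sum_j\kappa_j^2$. Notice that $\min_jR_j\le\bar R$. \emph{For arbitrary couplings $\kappa_j$ and any excitation-conserving $H_q$, including many-body interactions, every initial state satisfies}
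\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}\bar R(t)\le1-c\,M^{-2/3}+\frac3M\,,\qquad c=3\cdot2^{-5/3}\simeq0.945\,.
\end{equation}

By \eqref{eq:relax} it is enough to consider states with $L\rho=0$. Let $\Ket\Psi$ be a purification, so that $L\Ket\Psi=0$. Rotate each qubit about $z$ to have $\av{\sigma_y^j}=0$ and $\av{\sigma_x^j}=R_j$. Then $L=\sum_ju_j\sigma_-^j$ with $|u_j|=|\kappa_j|$. Put $z_j=-\av{\sigma_z^j}$, and let a bar denote the average with weights $\kappa_j^2/\Lambda$. We have $\|L^\dag\Psi\|^2=\av{[L,L^\dag]}=\Lambda\bar z$. The operator $O=\sum_ju_j^*(\sigma_z^j+z_j)$ satisfies $[L,O]=2\sum_j\kappa_j^2\sigma_-^j$, so that $\av{LO}=\Lambda\bar R$ and
\begin{equation}\label{eq:CS}
\Lambda^2\bar R^2\le\Lambda\bar z\,\|O\Psi\|^2\,.
\end{equation}

To bound the last factor, let $d_j=(\sigma_z^j-\ii\sigma_y^j+z_j)/2$. Then $\sigma_z^j+z_j=d_j+d_j^\dag$, $[d_j,d_j^\dag]=\sigma_x^j$, and
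\begin{equation}
\tau_j\equiv\|d_j\Psi\|^2=\frac{1-R_j}{2}-\frac{z_j^2}{4}\,,\qquad \bar\tau\le\frac{1-\bar R}{2}-\frac{\bar z^2}{4}\,,
\end{equation}
where the inequality is due to convexity. Write $O=D_1+D_2^\dag$, with $D_1=\sum_ju_j^*d_j$ and $D_2=\sum_ju_jd_j$. Both $\|D_1\Psi\|^2$ and $\|D_2\Psi\|^2$ are at most $(\sum_j|\kappa_j|\sqrt{\tau_j})^2\le M\Lambda\bar\tau$. Furthermore $\|D_2^\dag\Psi\|^2=\|D_2\Psi\|^2+\Lambda\bar R$. Hence $\|O\Psi\|^2\le\Lambda(4M\bar\tau+2)$.

We may assume $\bar R>0$, and then $\bar z>0$ by \eqref{eq:CS}. Inserting the estimates in \eqref{eq:CS} and minimizing over $\bar z$, we obtain
\begin{equation}
1-\bar R+\frac1M\ \ge\ \frac{\bar R^2}{2M\bar z}+\frac{\bar z^2}{2}\ \ge\ c\,M^{-2/3}\bar R^{4/3}\,.
\end{equation}
If $1-\bar R\ge cM^{-2/3}$, there is nothing more to prove. Otherwise $\bar R^{4/3}\ge1-\frac43cM^{-2/3}$, and \eqref{eq:upper} follows because $\frac43c^2<2$.

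\subsection{Saturation of the bound}

\emph{For fixed $r$ and arbitrary distinct frequencies, the largest persistent amplitude of the register of section~\ref{sec:complete} is}
\begin{equation}\label{eq:optimal}
R_{\max}=1-3\cdot2^{-5/3}N^{-2/3}+O(1/N)\,.
\end{equation}
Here $M=N+2=2\nu$, and the common amplitude of the register differs from $\bar R$ by $O(1/N)$. The upper bound thus follows from \eqref{eq:upper}. To show that it is reached, we compute $w_k$.

Set $s=r^{-2}-1$, $J=\nu-k$ and $Z_k=\av{\psi_k|\psi_k}$. Since $\av{e_m|e_m}=\binom\nu m(1+sm/\nu)$,
\begin{equation}
Z_k=(\nu!\,J!)^2\sum_{m+l=k}\binom{m+J}{J}\binom{l+J}{J}\left(1+\frac{sk}{\nu}+\frac{s^2ml}{\nu^2}\right).
\end{equation}
We use the convolution formula $\sum_{m+l=k}\binom{m+J}{J}\binom{l+J}{J}=\binom{k+2J+1}{k}$. The term with $ml$ is reduced to the same formula by $m\binom{m+J}{J}=(J+1)\binom{m+J}{J+1}$. The result is
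\begin{equation}\label{eq:Zk}
Z_k=(\nu!\,J!)^2\binom{2\nu-k+1}{k}g_k\,,\qquad g_k=1+\frac{sk}{\nu}+\frac{s^2k(k-1)}{\nu^2}\,\frac{J+1}{4J+6}\,,
\end{equation}
and therefore
\begin{equation}
\frac{Z_{k-1}}{Z_k}=\frac{J+1}{4J+6}\left[(\nu+1)^2-(J+1)^2\right]\frac{g_{k-1}}{g_k}\,.
\end{equation}
For $J\ge1$ the last ratio is $1+O(\nu^{-1}+J^{-2})$. On the other hand, \eqref{eq:ladder} gives
\begin{equation}
\sqrt{Z_{k-1}/Z_k}=\Bra{P_{k-1}}L_A\Ket{P_k}=\frac n2\,w_k+r\Bra{P_{k-1}}\sigma_-^\alpha\Ket{P_k}\,,
\end{equation}
where the last term has modulus at most one. Consequently,
\begin{equation}\label{eq:wk}
w_k=\left(1-\frac{1}{2J+3}\right)^{1/2}\left(1-\frac{(J+1)^2}{(\nu+1)^2}\right)^{1/2}+O(\nu^{-1}+J^{-2})\,.
\end{equation}

For $J$ of order $\nu^{2/3}$ this reads $w_k=1-\frac1{4J}-\frac{J^2}{2\nu^2}+O(1/\nu)$. The loss $\frac1{4J}+\frac{J^2}{2\nu^2}$ is smallest at $J_*=(\nu^2/4)^{1/3}$, where it equals $3/(8J_*)=cM^{-2/3}$. Its second derivative there is $O(\nu^{-2})$, so $w_k=1-cM^{-2/3}+O(1/\nu)$ whenever $|J-J_*|=O(\sqrt\nu)$. Take $W=\lceil\sqrt\nu\,\rceil$, $k_0=\lfloor\nu-J_*\rfloor$ and, for large $\nu$, the state
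\begin{equation}
\sum_{p=1}^Wv_p\Ket{P_{k_0+p}}\,,\qquad v_p=\sqrt{\frac{2}{W+1}}\,\sin\frac{\pi p}{W+1}\,.
\end{equation}
Since $\sum_{p=2}^Wv_{p-1}v_p=\cos\frac{\pi}{W+1}=1-O(1/\nu)$, equation \eqref{eq:signal} yields \eqref{eq:optimal}.

\subsection{Product initial states}

The optimal state is entangled, but a large amplitude can also be obtained with one pulse on each qubit. Let the resonator be empty, and prepare the register qubits along $\Ket-+x\Ket+$ and the auxiliary ones along $\Ket-+(x/r)\Ket+$. \emph{For $x=1/\sqrt3$, corresponding to a rotation of the register qubits by $\pi/3$, the persistent amplitude exceeds $3/4$ for all sufficiently large $N$.}

The initial state is proportional to $\sum_kx^k\Ket{\Phi_k}$, where $\Ket{\Phi_k}=\sum_{m+l=k}\Ket{e_m}\Ket{e_l}$. Let $p_k$ be the probability of $k$ excitations and $F_k=\av{P_k|\Phi_k}^2/\av{\Phi_k|\Phi_k}$. The protected component of the state is $\sum_{k\le\nu}\sqrt{p_kF_k}\Ket{P_k}$. Direct summation gives
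\begin{align}
\av{\psi_k|\Phi_k}&=(\nu!)^2\,\frac{2^k}{k!}\left[1+\frac{sk}{\nu}+\frac{s^2k(k-1)}{4\nu^2}\right],\\
\av{\Phi_k|\Phi_k}&=\binom{2\nu}{k}\left[1+\frac{sk}{\nu}+\frac{s^2k(k-1)}{2\nu(2\nu-1)}\right].
\end{align}
When $\nu\to\infty$ with $k/2\nu\to f<1/2$, both square brackets and $g_k$ tend to $(1+sf)^2$. By \eqref{eq:Zk} and Stirling's formula,
\begin{equation}
F_k=(1+o(1))\,\frac{4^k(2J+1)\binom{2J}{J}}{(2\nu-k+1)\binom{2\nu}{\nu}}\ \longrightarrow\ F=\frac{\sqrt{1-2f}}{1-f}\,,
\end{equation}
while \eqref{eq:wk} gives $w_k\to2\sqrt{f(1-f)}$.

The distribution $p_k$ is a binomial one, convolved with that of the two auxiliary qubits. It concentrates at $k/2\nu=f=x^2/(1+x^2)$, and $\sum_k|p_k-p_{k-1}|=O(N^{-1/2})$. The protected component therefore has weight $F+o(1)$ and contributes $2F\sqrt{f(1-f)}+o(1)$ to \eqref{eq:signal}. By \eqref{eq:relax}, the rest of $\rho_\infty$ is a positive operator of trace $1-F+o(1)$, and it changes the amplitude by at most its trace. For $f=1/4$ we have $F=2\sqrt2/3$, so the persistent amplitude $R$ satisfies
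\begin{equation}
\liminf_{N\to\infty}R\ \ge\ \frac{\sqrt6+2\sqrt2}{3}-1\ >\ 0.759\,.
\end{equation}

\section{Local dissipation and dephasing}

Suppose now that the local rates in \eqref{eq:ME} are nonzero and that $H_q$ is mistuned by $\delta H$. The added part of the generator has norm at most $2\|\delta H\|+2\sum_j(\gamma_j+\tilde\gamma_j)$ with respect to the trace norm. Both evolutions are contractions, so Duhamel's formula gives
\begin{equation}\label{eq:noise}
\|\rho_{\rm noisy}(t)-\rho(t)\|_1\le2t\Big[\|\delta H\|+\sum_j(\gamma_j+\tilde\gamma_j)\Big]\,.
\end{equation}
For given $N$, both schemes therefore survive as transient synchronization, in a time window which grows without limit as the imperfections are reduced.

For the exchange scheme of section~\ref{sec:exchange}, local relaxation can be treated exactly. Every $\sigma_-^j$ commutes with $L$, so a local decay event maps the kernel of $L$ into itself. If $\gamma_j=\gamma$ for all $j$ and $\tilde\gamma_j=0$, the no-jump part of the local dissipator is proportional to $\hat N_q$, which also preserves this kernel. A state supported on $\Ket0\otimes\ker L$ thus remains there, and it evolves under $-\ii\omega[\hat N_q,\cdot\,]+\gamma\sum_j\diss[\sigma_-^j]$. Hence
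\begin{equation}
\av{\sigma_-^j(t)}=\ee^{-\ii\omega t-\gamma t/2}\av{\sigma_-^j(0)}\,.
\end{equation}
Uniform relaxation leaves the common frequency and the relative phases intact, and the signal has the lifetime of a single qubit for any $N$. Dephasing does not preserve the kernel of $L$, and for it we have only \eqref{eq:noise}.

\section{Discussion and Conclusions}

We have shown that photon loss from one resonator can synchronize a register of arbitrarily many detuned qubits. With exchange couplings alone, the two-qubit condition of Ref.~\cite{MN} is the first case of the identity $H_q=\omega\hat N_q+\lambda L^\dag L$, which locks all frequencies in every excitation sector. With the couplings \eqref{eq:design}, exactly one state is protected for each excitation number up to $N/2+1$, and all register qubits approach the same reduced state.

In damped XX chains, locking that is independent of the preparation excludes protected states with more than one excitation~\cite{Cakmak,Sumer}. Here the two coexist, and the attainable common amplitude rises from $N^{-1/2}$ to $1-3\cdot2^{-5/3}N^{-2/3}+O(1/N)$. The remaining deficit is imposed by the condition $L\rho=0$, and no excitation-conserving interaction among the same qubits can reduce it by more than $O(1/N)$.

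As in the two-qubit case, exact persistence requires tuned couplings and a resonator at zero temperature, and the oscillation requires initial coherence between excitation sectors. Complete synchronization also uses longitudinal couplings and auxiliary qubits, which are absent from the model of Ref.~\cite{MN}. The auxiliary frequencies are shifted by the summed detunings of each group, so in a circuit these sums, as well as the couplings to the resonator, should be small compared with $\omega$. For the second scheme we have proved exponential convergence but have not determined how its rate depends on $N$; the polynomial estimate \eqref{eq:time} concerns the first scheme only. We also leave open whether exchange couplings alone can give complete synchronization with an amplitude of order one.

\end{document}
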